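\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{rigtheo}[theo]{Sharp Rigidity Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ex}[theo]{Example}

\def\ZZ{\mathbb Z}
\def\RR{\mathbb R}
\def\QQ{\mathbb Q}
\DeclareMathOperator{\rk}{rank}

\begin{document}

\title{Sharp rigidity for Morse and Novikov complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cornea and Ranicki proved that a Morse, Novikov or Floer complex is a retract of the complex of every sufficiently small $C^0$ perturbation. We extend their theorem, over the integers, to perturbations of any size. For each $r$ we define a summand of the complex which survives all perturbations of oscillation less than $r$. For real-valued and circle-valued functions with simply connected levels, in dimension at least six, we prove that this is the best possible statement. In the real-valued case we deduce a formula for the exact radius of rigidity of each such function, in terms of greatest common divisors of incidence numbers.
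\end{abstract}
\maketitle

\tableofcontents

\section*{Introduction.}

Let $C(f)$ be the Morse complex of a function, the Novikov complex of a circle-valued function, or the Floer complex of a hamiltonian. The rigidity theorem of Cornea and Ranicki \cite[Theorems 1.19, 2.1, 2.10]{CR} says that $C(f)$ is a retract of $C(f')$ if the uniform norm $\|f-f'\|_0$ is small. In the Morse case their bound is half the least gap between critical values, and they suggest that it is optimal. In the Floer case, on an aspherical manifold, it is a quarter of the least energy of a trajectory. In the Novikov case it is not specified.

This leaves two questions about a given $f$. How large can the perturbation be before the conclusion fails? And which part of $C(f)$ is still a retract of $C(f')$ after that?

\

Over a field, persistent homology gives a lower bound. The filtered complex is a sum of bars \cite{Ba}, and a bar survives every perturbation whose oscillation is less than its length. This is the stability theorem of \cite{CEH}, extended to Novikov and Floer complexes by Usher and Zhang \cite{UZ}. Bauer, Lange and Wardetzky \cite{BLW}, following \cite{EMP}, proved in the setting of discrete Morse theory that the bound is attained on surfaces. Over the integers there is no decomposition into bars, and we shall see that the barcodes over all fields together do not answer the second question.

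\

We answer both questions over the integers. Let $d_i:C_i\to C_{i-1}$ be the differential of $C(f)$, and put
$$\kappa_i(r)~=~\max_h\ \rk\ker(1-hd_i)~,$$
where $h:C_{i-1}\to C_i$ runs over the homomorphisms which raise critical values by at most $r$. The {\em $r$-core} of $C(f)$ is obtained by removing $\kappa_i(r)$ cancelling pairs of generators of degrees $i,i-1$, for every $i$. In \S\ref{sub:rig} we show that the $r$-core is a retract of $C(f')$ whenever the oscillation of $f-f'$ is less than $r$. This holds in all three theories.

The main point is the converse, proved in \S\ref{sub:real} for real-valued and circle-valued functions with simply connected levels in dimension at least six. For each $i$, the $\kappa_i(r)$ pairs can be removed by a perturbation of oscillation at most $r+\epsilon$, for any $\epsilon>0$. So the cores are exactly the largest common retracts of the complexes in $C^0$ balls about $f$. This may be viewed as a metric form of the theorems of Smale \cite{Sm} and Farber \cite{Fa} on the exactness of the Morse and Novikov inequalities.

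\

In Section \ref{sec:app} we compute. For real-valued functions the numbers $\kappa_i(r)$ obey a local-global principle, and the first $r$ at which one of them is non-zero has a simple description. Slide a window of length $r$ along the real line, keeping a non-zero incidence number of $d_i$ inside it at all times. Then $\kappa_i(r)>0$ if and only if the incidence numbers met during some such slide have greatest common divisor $1$. The resulting radius of rigidity can exceed the bound of \cite{CR}, and the bound given by the barcode over any one field, by an arbitrarily large factor.

The examples of \S\ref{sub:ex} also mark the limits of the converse. Simple connectivity cannot be omitted, and a single perturbation cannot always be optimal in all degrees at once.

\section{The core of a Morse type complex}

\subsection{Basic constructions}

\subsubsection{Definitions.}

Let $\Gamma\subset\RR$ be a finitely generated subgroup. The Novikov ring $\Lambda$ consists of the series $\lambda=\sum_{\gamma\in\Gamma}n_\gamma z^\gamma$, $n_\gamma\in\ZZ$, with finitely many terms below any given exponent. Write $\nu(\lambda)$ for the least exponent in $\lambda$. The ring $\Lambda$ is a principal ideal domain \cite[\S4]{HS}. It is $\ZZ$ if $\Gamma=0$ and $\ZZ((z))$ if $\Gamma=\ZZ$. All complexes are $\ZZ$-graded, and f.g. free over $\Lambda$ in each degree.

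\begin{defi}
A {\it level function} on a $\Lambda$-module $A$ is a map $\ell:A\to\RR\cup\{-\infty\}$, finite except at $0$, such that
$$\ell(x+y)\leq\max(\ell(x),\ell(y))~,\qquad \ell(\lambda x)=\ell(x)-\nu(\lambda)~.$$
It is {\it based} if $\ell(\sum\lambda_je_j)=\max_j\ell(\lambda_je_j)$ for some finite basis $(e_j)$. We put
$$F_tA=\{\ell\leq t\}~,\qquad {\rm gr}_tA=F_tA/\{\ell<t\}~.$$
A homomorphism $h$ has {\it shift $\leq r$} if $\ell(hx)\leq\ell(x)+r$ for all $x$. A level function on a complex is one on each chain module, for which $d$ has shift $\leq0$.
\end{defi}

The groups ${\rm gr}_tA$ are always torsion-free. We consider three kinds of complexes $C(f)$ on a closed connected manifold $M$. Each is formed with generic auxiliary data, which we omit from the notation.

\begin{itemize}
\item[(M)] The Morse complex of $f:M\to\RR$. Here $\Gamma=0$.
\item[(N)] The Novikov complex of a closed Morse $1$-form with period group $\Gamma$. Here $f$ is a primitive on the cover $\overline M$ with group $\Gamma$. If $\Gamma=\ZZ$ we also view $f$ as a map $M\to\RR/\ZZ$. We only compare $f$ with those $f'$ for which $f-f'$ descends to a function $M\to\RR$.
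\item[(F)] The Floer complex of a nondegenerate hamiltonian $f$ on a semipositive symplectic manifold \cite{HS}. Here $\Gamma=\omega(\ker c_1|_{\pi_2(M)})$, which is $0$ if $M$ is aspherical or monotone.
\end{itemize}

The critical values, or the actions, define a based level function on $C(f)$. We measure perturbations by the oscillation
$$\|g\|=\max g-\min g~,$$
integrated over time in case (F). Thus $\|g\|\leq2\|g\|_0$, and in cases (M) and (N) equality holds after a suitable constant is added to $g$.

We use the following standard property of continuation maps; see \cite{Sc}, \cite{HS} and \cite[\S12]{UZ}.

\begin{prop}\label{prop:cont}
If $\|f-f'\|<r$, there are chain equivalences $P:C(f)\to C(f')$ and $J:C(f')\to C(f)$, and a map $h$ of degree $1$ and shift $\leq r$, such that $JP=1-dh-hd$. \hfill\qed
\end{prop}

To recall the reason for the bound, $h$ counts trajectories of small perturbations of the homotopies $f+\beta(s)(f'-f)$, where $\beta$ rises once from $0$ to a value $\leq1$ and then returns to $0$. Along a trajectory of such a homotopy the level increases by at most $\|f-f'\|$.

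\begin{defi}
For a complex $C$ with a based level function and $r\geq0$, let $\kappa_i(r)$ be the largest rank of $\ker(1-hd_i)$ among the homomorphisms $h:C_{i-1}\to C_i$ of shift $\leq r$.
\end{defi}

\subsubsection{Immediate properties.}

The maps $d_i$ and $h$ restrict to inverse isomorphisms between $\ker(1-hd_i)$ and $\ker(1-d_ih)$. So either kernel may be used to define $\kappa_i(r)$.

Let $E_i$ be the complex $1:\Lambda\to\Lambda$ in degrees $i,i-1$. For a complex $C$ let $Z_i$ be the module of cycles and $\overline B_i$ the saturation of the module of boundaries. Put
$$T_i(C)~=~\big(d_i:C_i/Z_i\to\overline B_{i-1}\big)~.$$

\begin{lem}\label{lem:pid}
{\rm (i)} A complex $Q$ is a retract of $C$ if and only if, for all $i$, $T_i(Q)$ is a retract of $T_i(C)$ and $\rk H_i(Q)\leq\rk H_i(C)$.\\
{\rm (ii)} If $H_*(C)\cong H_*(C')$ and $m_i=\rk d'_i-\rk d_i\geq0$ for all $i$, then $C'\cong C\oplus\bigoplus_iE_i^{m_i}$.\\
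{\rm (iii)} $E_i^{\kappa_i(r)}$ is a direct summand of $T_i(C)$.
\end{lem}

\begin{proof}
The complex $C$ is isomorphic to the sum of the $T_i(C)$ and of the free modules $Z_i/\overline B_i$. These pieces are functorial in $C$, which gives (i). By the Smith normal form, $T_i(C)$ is a sum of copies of $E_i$ and of the complexes $\lambda:\Lambda\to\Lambda$, where $\lambda$ runs over the invariant factors of the torsion of $H_{i-1}(C)$. This gives (ii).

For (iii), the module $K=\ker(1-hd_i)$ is a summand of $C_i$. Choose a projection $q:C_i\to K$. The chain map from $1:K\to K$ to $C$ with components the inclusion and $d_i$ has the left inverse $(qhd_i,qh)$. Now apply (i).
\end{proof}

\begin{defi}
The {\it $r$-core} $C^r$ of $C$ is defined by
$$C~\cong~C^r\oplus\bigoplus_iE_i^{\kappa_i(r)}~.$$
It exists and is unique up to isomorphism, by Lemma \ref{lem:pid}.
\end{defi}

\subsection{Rigidity at every scale}\label{sub:rig}

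The converse part of the theorem needs the following hypothesis. By ``simply connected'' we always mean connected as well.

\begin{itemize}
\item[(S)] $\Gamma=0$ or $\ZZ$, and $f:M\to\RR/\Gamma$ is a Morse function on a manifold of dimension $n\geq6$. Its non-empty regular levels are simply connected. Its critical points have indices in $[2,n-2]$, except for one minimum and one maximum when $\Gamma=0$.
\end{itemize}

Every closed simply connected manifold of dimension at least six carries such functions, for example the self-indexing ones with no critical point of index $1$ or $n-1$ \cite{Sm}.

\begin{rigtheo}\label{theo:main}
Let $C(f)$ be of type {\rm (M)}, {\rm (N)} or {\rm (F)}.
\begin{itemize}
\item[(i)] If $\|f-f'\|<r$, then $C^r(f)$ is a retract of $C(f')$.
\item[(ii)] Assume {\rm (S)}. For each $i$, each $r\geq0$ and each $\epsilon>0$ there is a Morse function $f'$ with $\|f-f'\|<r+\epsilon$ and
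$$C(f)~\cong~C(f')\oplus E_i^{\kappa_i(r)}~.$$
\item[(iii)] Assume {\rm (S)} and let $R>0$. A complex is a retract of $C(f')$ for all Morse functions $f'$ with $\|f-f'\|<R$ if and only if it is a retract of $C^r(f)$ for all $r<R$.
\end{itemize}
\end{rigtheo}

\begin{rem}\label{rem:first}
(a) Let $\delta>0$ be the least amount by which $d$ lowers levels. It is at least the constant $\delta$ of \cite{CR} in the Morse and Floer cases. If $r<\delta$, then $hd$ lowers levels strictly, so $C^r(f)=C(f)$. Hence $C(f)$ is a retract of $C(f')$ for $\|f-f'\|_0<\delta/2$ in all three theories. In this range $JP$ is invertible, which is the argument of \cite{CR}. For larger $r$ the inclusion of the retract need not be the continuation map.\\
(b) If the same definition is made over a field, $\kappa_i(r)$ is the number of bars of $d_i$ of length $\leq r$. Indeed, one may invert $d_i$ on those bars. Conversely, $\ker(1-hd_i)$ meets trivially the span of the cycles and of the upper ends of the longer bars. So the analogue of (i) over a field is a consequence of the stability theorem \cite{CEH}, \cite{UZ}.\\
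(c) In case (F), semipositivity serves only to provide an integral complex satisfying Proposition \ref{prop:cont}. For integral Floer theory on general closed symplectic manifolds see \cite{BX}.
\end{rem}

\begin{proof}[Proof of {\rm (i)}, and of {\rm (iii)} assuming {\rm (ii)}]
With the notation of Proposition \ref{prop:cont},
$$Jd'_iP~=~JPd_i~=~(1-d_ih)d_i~.$$
Hence $\rk d'_i\geq\rk d_i-\kappa_i(r)$. The right side is the rank of the $i$-th differential of $C^r(f)$, and $C^r(f)$ has the homology of $C(f')$. Lemma \ref{lem:pid} (ii) now gives (i).

One implication in (iii) follows from (i). For the other, let $Q$ be a common retract and let $r<R$. For each $i$, part (ii) gives an $f'$ with $\|f-f'\|<R$ and $T_i(C(f'))\cong T_i(C^r(f))$. So $Q$ is a retract of $C^r(f)$, by Lemma \ref{lem:pid} (i).
\end{proof}

\subsection{Realization}\label{sub:real}

We now prove Theorem \ref{theo:main} (ii). Throughout, $\Gamma=0$ or $\ZZ$. We may assume that $3\leq i\leq n-2$, since otherwise $d_i=0$.

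The difficulty is that an element of $\ker(1-hd_i)$ may involve critical points spread over an interval much longer than $r$, so that it cannot be cancelled directly. We first add many cancelling pairs. The enlarged complex has a second level function, within $r$ of the first, for which $\kappa_i(r)$ more pairs than we added have both members on the same level. We then deform one level function into the other and follow the deformation with Morse functions. During this process the points of index $>i$ stay still and those of index $<i-1$ descend at full speed. As a result, the only trajectories to be removed join the indices $i$ and $i-1$, and the Whitney trick removes them.

\subsubsection{A stable isomorphism.}

\begin{lem}\label{lem:sub}
The restriction of a based level function on $A$ to a submodule $A'$ is based.
\end{lem}

\begin{proof}
Each ${\rm gr}_tA'$ is a subgroup of the f.g. free abelian group ${\rm gr}_tA$, and it vanishes outside finitely many cosets of $\Gamma$. For one $t$ in each of these cosets, lift a basis of ${\rm gr}_tA'$ to $A'$. The lifts $e_j$ satisfy $\ell(\sum\lambda_je_j)=\max\ell(\lambda_je_j)$, because leading terms cannot cancel. They generate $A'$, as one sees by subtracting leading terms repeatedly. This process stops if $\Gamma=0$, and it converges in $\Lambda$ if $\Gamma=\ZZ$.
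\end{proof}

Write $A=C_i(f)$, $B=C_{i-1}(f)$, $d=d_i$ and $\kappa=\kappa_i(r)$. Choose $h:B\to A$ of shift $\leq r$ which realizes $\kappa$, and put
$$u=1-hd~,\quad w=1-dh~,\quad A'=uA\subset A~,\quad B'=wB\subset B~.$$
Since $du=wd$ and $uh=hw$, we have $dA'\subset B'$ and $hB'\subset A'$. Also
\begin{equation}\label{eq:rank}
\rk B'~=~\rk B-\kappa~.
\end{equation}
Let $D$ be the sum of $C(f)$ and of the complex $1:B'\to B'$ in degrees $i,i-1$. Give $D$ the level function $\ell_0$ which is the maximum of $\ell$ on the two summands. It is based, by Lemma \ref{lem:sub}. The next statement is a filtered form of Schanuel's lemma.

\begin{lem}\label{lem:stable}
The complex $D$ has a based level function $\ell_1$ such that:
\begin{itemize}
\item[(i)] $\ell_0-r\leq\ell_1\leq\ell_0$, with $\ell_1=\ell_0$ in degrees $>i$ and $\ell_1=\ell_0-r$ in degrees $<i-1$.
\item[(ii)] The map $D_i\to D_{i-1}$, with the levels $\ell_1$, is isomorphic to
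$$d\oplus1:A'\oplus B\to B'\oplus B~,$$
where a pair $(x,y)$ has level $\max(\ell(x)-r,\ell(y))$.
\end{itemize}
\end{lem}

\begin{proof}
Define $\Psi_i:A\oplus B'\to A'\oplus B$ and $\Psi_{i-1}:B\oplus B'\to B'\oplus B$ by
$$\Psi_i=\begin{pmatrix}u&h\\ d&-1\end{pmatrix},\qquad
\Psi_{i-1}=\begin{pmatrix}w&dh\\ 1&-1\end{pmatrix}.$$
Multiplication shows that $(d\oplus1)\Psi_i=\Psi_{i-1}(d\oplus1)$, and that these maps have the inverses
$$\Psi_i^{-1}=\begin{pmatrix}1&h\\ d&-w\end{pmatrix},\qquad
\Psi_{i-1}^{-1}=\begin{pmatrix}1&dh\\ 1&-w\end{pmatrix}.$$
In degrees $i,i-1$ let $\ell_1$ be the pullback by $\Psi$ of the level function in (ii). The first row of each $\Psi$ has shift $\leq r$ and the second has shift $\leq0$, so $\ell_1\leq\ell_0$. The first column of each $\Psi^{-1}$ has shift $\leq0$ and the second has shift $\leq r$, so $\ell_0\leq\ell_1+r$.

In the other degrees define $\ell_1$ as in (i). The two inequalities just proved show that $d_{i+1}$ and $d_{i-1}$ do not increase $\ell_1$. For the other differentials this is clear.
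\end{proof}

\subsubsection{Slabs.}

A {\it slab} of a Morse function $g:M\to\RR/\Gamma$ is the preimage $W$ of a closed interval with regular endpoints. Its lower and upper ends are denoted $\partial_-W$ and $\partial_+W$. A {\it slab system} is a finite family of slabs over disjoint intervals which contains all the critical points. The lifts of these slabs to $\overline M$ are linearly ordered, and they filter $C(g)$. The subquotients are the Morse complexes $C(W)$, with homology $H_*(W,\partial_-W)$. The filtration is finite or complete, so a filtered map which is bijective on the subquotients is a filtered isomorphism.

By a {\it change inside $W$} we mean a change of $g$ which is supported in the interior of $W$ and keeps the values in the same interval.

\begin{lem}\label{lem:compare}
Let $g'$ be obtained from $g$ by changes inside the slabs of a system. For any generic metrics, the continuation map $C(g)\to C(g')$ respects the filtration and induces the identity of each $H_*(W,\partial_-W)$.
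\end{lem}

\begin{proof}
All the interpolating functions equal $g$ near $\partial W$, so continuation trajectories cross $\partial W$ only downwards. The map on a subquotient is therefore the continuation map of the cobordism $W$.
\end{proof}

A thin slab about a single critical value has zero differential. Applied to such slabs, the lemma shows that the filtered complex $C(g)$ does not depend on the metric, up to isomorphism. So we may use gradient-like vector fields as in \cite{Mi}. After each modification below we restore transversality by an arbitrarily small perturbation of the field.

\begin{lem}\label{lem:slab}
Let $W$ belong to a slab system of $g$. Assume that $\partial_\pm W$ are simply connected and that all indices in $W$ lie in $[2,n-2]$.\\
{\rm (i)} Let $G\subset C(W)$ be a subcomplex with torsion-free quotient, equal to $C(W)$ in degrees $<i-1$ and to $0$ in degrees $>i$. After a change inside $W$, a simply connected regular level cuts $W$ in two. Moreover there is an isomorphism from the old complex $C(g)$ to the new one which respects the given filtration and takes $G$ to the complex of the lower part of $W$.\\
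{\rm (ii)} If the differential $d_i$ of $C(W)$ has $1:\ZZ^m\to\ZZ^m$ as a direct summand, then a change inside $W$ removes $m$ pairs of critical points of indices $i,i-1$.
\end{lem}

\begin{proof}
A level stays simply connected when it passes upwards through a point of index in $[2,n-3]$, or downwards through a point of index in $[3,n-2]$.

Rearrange $g$ inside $W$, keeping the vector field, so that the points of each index lie on one level and these levels increase with the index \cite[\S4]{Mi}. The complex is unchanged, and all regular levels in $W$ are now simply connected. Let $W_k$ be a thin slab about the points of index $k$, so that $C_k(W)=H_k(W_k,\partial_-W_k)$. By the basis theorem \cite[Theorem 7.6]{Mi}, any basis of this group is represented by the descending discs after a change inside $W_k$.

For (i), choose bases in degrees $i$ and $i-1$ which extend bases of $G_i$ and $G_{i-1}$. Let $V$ be a level between $W_{i-1}$ and $W_i$. In $V$, consider the descending $(i-1)$-spheres of the generators of $G_i$, and the ascending $(n-i)$-spheres of the generators not in $G_{i-1}$. Their intersection numbers vanish, because $G$ is a subcomplex.

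The Whitney trick \cite[Theorem 6.6]{Mi} makes the two families disjoint. Indeed, $V$ is simply connected of dimension $\geq5$, and all the spheres have dimension $\geq2$. If $i=3$, the theorem has a further hypothesis, which is satisfied if the complement of the ascending spheres is simply connected. The complement of all of them is diffeomorphic to the complement of some circles in $\partial_-W$, so it is simply connected, and hence so is the complement of any subfamily. The case $i=n-2$ is symmetric.

Realize the Whitney isotopy by changing the field near $V$ \cite[Lemma 4.7]{Mi}. Apply Lemma \ref{lem:compare} to thin slabs about all the critical values of $g$. It gives a filtered isomorphism from the old complex to the new one, which in $C(W)$ takes the chosen bases to the critical points.

No trajectory in $W$ now leads from a generator of $G$ to a generator outside $G$. So we can move the former below the latter while keeping the field \cite[Theorem 4.1]{Mi}. A level between the two groups has only indices $\leq i$ below it in $W$, and only indices $\geq i-1$ above it. It is simply connected: argue from below if $i\leq n-3$, and from above if $i=n-2$.

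For (ii), choose bases which exhibit the summand. By the same argument the descending spheres and the ascending spheres of the $m$ pairs can be made to meet geometrically as they do algebraically. The pairs then cancel, by \cite[Theorems 4.1 and 5.4]{Mi}.
\end{proof}

\subsubsection{Moving the critical values.}

Let $\ell$ be a level function on $D$ whose finite values form finitely many cosets of $\Gamma$. For small $\xi>0$, a {\it $\xi$-model} of $(D,\ell)$ is a Morse function $g:M\to\RR/\Gamma$ with the following properties:
\begin{itemize}
\item the intervals $[t-\xi,t+\xi]$ about the values $t$ of $\ell$ define a slab system, with ends simply connected or empty;
\item there is an isomorphism $C(g)\cong D$ which takes the filtration by these slabs to the filtration by the $F_tD$.
\end{itemize}
In particular the indices of $g$ are as in (S).

\begin{lem}\label{lem:move}
There is a constant $c$ such that, for all small $\xi$ and every $\xi$-model $g_0$ of $(D,\ell_0)$, there is a $\xi$-model $g_1$ of $(D,\ell_1)$ with
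$$-r-c\xi~\leq~g_1-g_0~\leq~c\xi~.$$
\end{lem}

\begin{proof}
As in the interpolation of persistence modules \cite{CCGGO}, we join the two filtrations by a path. Put
$$\ell^s~=~\max(\ell_0-s,\ \ell_1)\qquad(0\leq s\leq r)~.$$
These are level functions on $D$, with $\ell^0=\ell_0$ and $\ell^r=\ell_1$. Their sublevel complexes are
$$F^s_t~=~\{\ell_0\leq t+s\}\cap\{\ell_1\leq t\}~.$$
Let $S_0,S_1$ be the sets of finite values of $\ell_0,\ell_1$. Choose times $0=s_0<\dots<s_k=r$ which include the finitely many $s\in[0,r]$ for which $S_0-s$ meets $S_1$.

For $s_j<s<s_{j+1}$, the chain of subcomplexes $(F^s_t)_{t\in\RR}$ is independent of $s$ except for the positions of its jumps. Each jump either stays still or descends at unit speed. By Lemma \ref{lem:stable} (i), the degrees $>i$ contribute only to still jumps, and the degrees $<i-1$ only to descending ones. As $s$ tends to $s_j$ or to $s_{j+1}$, some jumps come together in pairs. In a pair which coincides at time $s_j$, the descending jump is the lower one for $s>s_j$. When $\Gamma=0$, the jumps belonging to the minimum and the maximum never meet another jump.

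Suppose that $g$ is a $\xi$-model at time $s_j$. If two jumps coincide at $t$ at that time, the lower one defines a subcomplex $G\subset{\rm gr}_tD=C(W)$. The quotient is a graded piece for $\ell^s$, $s>s_j$, so it is torsion-free. Thus Lemma \ref{lem:slab} (i) applies. We use it on each such slab in turn, which changes $g$ by at most $2\xi$. The resulting slab system realizes the chain $(F^s_t)_t$ for $s_j<s<s_{j+1}$.

Next choose an increasing diffeomorphism $\varphi$ of $\RR$, commuting with $\Gamma$, which maps the interval of each slab into the open $\xi$-neighbourhood of the position of its jump at time $s_{j+1}$. This is possible because the jumps keep their order. We take $\varphi$ close to a piecewise linear map with corners at the ends of the intervals, and equal to a translation near the critical values. Then
$$-(s_{j+1}-s_j)-3\xi~\leq~\varphi\circ g-g~\leq~3\xi~.$$
The function $\varphi\circ g$ has the same trajectories and the same level sets as $g$, so it is a $\xi$-model at time $s_{j+1}$. The lemma follows with $c=5k$.
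\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main} {\rm (ii)}]
Take a basis of $B'$ as in Lemma \ref{lem:sub}. For each basis element $e$, introduce a cancelling pair $a_e,b_e$ of indices $i,i-1$ \cite[Lemma 8.2]{Mi}. Place the pairs in separate thin slabs which contain no critical point of $f$, at distance less than $\xi$ from the respective levels $\ell(e)$. Call the new function $g_0$.

Map $D$ to $C(g_0)$ by the continuation map on $C(f)$, and by sending the two copies of $e$ to $a_e$ and $da_e$. Consider the slab system formed by the new thin slabs and by thin slabs about the critical values of $f$. By Lemma \ref{lem:compare}, our chain map is bijective on its subquotients. So $g_0$ is a $\xi$-model of $(D,\ell_0)$, and $|g_0-f|\leq2\xi$.

Lemma \ref{lem:move} provides a $\xi$-model $g_1$ of $(D,\ell_1)$. By Lemma \ref{lem:stable} (ii), the differential $d_i$ of its slab at $t$ contains the identity of ${\rm gr}_tB$ as a summand. The ranks of these groups, for $t\in\RR/\Gamma$, add up to $\rk B$. So Lemma \ref{lem:slab} (ii) removes $\rk B$ pairs, and gives a function $f'$ with
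$$\|f-f'\|~\leq~r+(2c+8)\xi~.$$
This is less than $r+\epsilon$ for small $\xi$.

We have added $\rk B'$ pairs and removed $\rk B$ pairs. By (\ref{eq:rank}), $f'$ has $\kappa$ fewer critical points than $f$ in each of the indices $i,i-1$, and equally many in the other indices. The homology is unchanged, so $\rk d'_i=\rk d_i-\kappa$ and the other differentials keep their ranks. Lemma \ref{lem:pid} (ii) completes the proof.
\end{proof}

\section{Applications}\label{sec:app}

In this section $a$ denotes a generator of degree $i$ and $b$ a generator of degree $i-1$. If $\Gamma\neq0$, all the translates of the basis elements are counted as generators. We write $da=\sum n(a,b)b$ with $n(a,b)\in\ZZ$, and we denote the coordinates of chains by $x_a$ and $(dx)_b$.

\subsection{A local-global principle}

Assume that $\Gamma=0$, and fix $i$ and $r$. Order the generators $b$ by increasing level, breaking ties arbitrarily. If $dx\neq0$, the {\it pivot} of $x$ is the last $b$ with $(dx)_b\neq0$.

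Let $R$ be $\ZZ$ or a ring $\ZZ_p$ of $p$-adic integers, with field of fractions $F$. A subspace $K\subset C_i\otimes F$ is {\it fixed over $R$} if $hd=1$ on $K$ for some matrix $h$ over $R$ of shift $\leq r$. Its {\it type} is the set of pivots of its non-zero vectors, which has $\dim K$ elements. Thus $\kappa_i(r)$ is the largest size of a type which occurs over $\ZZ$.

\begin{prop}\label{prop:hasse}
A type occurs over $\ZZ$ if and only if it occurs over $\ZZ_p$ for every prime $p$.
\end{prop}

\begin{proof}
Let $V_b$ be the lattice of those $x\in C_i$ with $\ell(x)\leq\ell(b)+r$ and $(dx)_{b'}=0$ for all $b'>b$. Let $X_b(F)$ be the affine subspace of $V_b\otimes F$ given by $(dx)_b=1$. A fixed subspace of type $\tau$ has a basis $x^b\in X_b(F)$, $b\in\tau$.

Conversely, any such family spans a subspace of type $\tau$. Solving for $h$ one row at a time, we see that this subspace is fixed over $R$ if and only if, for each $a$,
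\begin{equation}\label{eq:fixed}
(x^b_a)_{b\in\tau}~\in~L_a~:=~\sum_{\ell(b')+r\geq\ell(a)}R\cdot\big((dx^b)_{b'}\big)_{b\in\tau}~.
\end{equation}
Put $\tau_a=\{b\in\tau:\ell(b)+r\geq\ell(a)\}$. By the definition of $V_b$, all the vectors in (\ref{eq:fixed}) lie in $F^{\tau_a}$. The generators of $L_a$ with $b'\in\tau_a$ form a unitriangular matrix, so $L_a$ is a lattice of full rank in $F^{\tau_a}$.

For $R=\ZZ_p$ this has two consequences. First, $L_a$ is locally constant as a function of the family $(x^b)$, so (\ref{eq:fixed}) is an open condition. Second, (\ref{eq:fixed}) holds whenever all the $x^b$ are $p$-integral.

Now suppose that $\tau$ occurs over every $\ZZ_p$. Then each $X_b$, $b\in\tau$, has a rational point $x^b_0$. Let $N$ be a common denominator of these points. The ring $\ZZ[1/N]$ is dense in $\prod_{p|N}\QQ_p$. So we can choose $x^b\in x^b_0+V_b[1/N]$ satisfying (\ref{eq:fixed}) at all the primes dividing $N$. At the other primes this family is integral. Hence (\ref{eq:fixed}) holds over every $\ZZ_p$, and therefore over $\ZZ$. The opposite implication is clear.
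\end{proof}

The proof shows that for each $\tau$ only finitely many explicit primes need to be tested. The first order theory of $\QQ_p$ is decidable \cite{AK}. So when $\Gamma=0$ there is an algorithm which computes $\kappa_i(r)$ from the matrix $d_i$ and the order relations among the numbers $\ell(a)$ and $\ell(b)+r$.

\subsection{The radius of rigidity}

We return to arbitrary $\Gamma$.

\begin{defi}
(i) The {\it radius of rigidity} $\rho(f)$ is the supremum of the numbers $R$ such that $C(f)$ is a retract of $C(f')$ whenever $\|f-f'\|<R$.\\
(ii) An {\it $r$-short incidence} in degree $i$ is a pair $(a,b)$ with $n(a,b)\neq0$ and $\ell(a)-\ell(b)\leq r$. To it we associate the interval
$$I(a,b)~=~[\ell(a),\ \ell(b)+r]~,$$
which consists of the $t$ for which the window $[t-r,t]$ contains both levels. An {\it $r$-cluster} is the set of the $r$-short incidences in degree $i$ whose intervals lie in a given connected component of the union of all these intervals.\\
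(iii) Let $\sigma(f)$ be the infimum of the $r$ for which, in some degree, the numbers $n(a,b)$ in some $r$-cluster have greatest common divisor $1$.
\end{defi}

\begin{theo}\label{theo:radius}
In all the cases {\rm (M)}, {\rm (N)} and {\rm (F)} we have $\rho(f)\geq\sigma(f)$. For every real-valued function satisfying {\rm (S)},
$$\rho(f)~=~\sigma(f)~.$$
\end{theo}

By Theorem \ref{theo:main} (i) and (ii), it is enough to prove the following.

\begin{lem}\label{lem:cluster}
If $\kappa_i(r)>0$, then some $r$-cluster in degree $i$ has greatest common divisor $1$. If $\Gamma=0$, the converse holds.
\end{lem}

\begin{proof}
Let $x=hdx\neq0$. Each coordinate of $x$ is a finite sum
\begin{equation}\label{eq:coord}
x_{a'}~=~\sum h(b,a')\,n(a,b)\,x_a~,\qquad \ell(b)+r\geq\ell(a')~.
\end{equation}
Applying this to a leading term of $x$ shows that $\ell(x)$ lies in some $I(a,b)$. Let $I$ be the component which contains $\ell(x)$, and suppose that a prime $p$ divides all the numbers in its cluster.

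Among the non-zero coordinates $x_{a'}$ with $\ell(a')\in I$, consider those of least $p$-adic valuation, and choose one of highest level. Examine a non-zero term of (\ref{eq:coord}).
\begin{itemize}
\item If $\ell(a)>\ell(a')$, then $\ell(a)\in I$, and $x_a$ has larger valuation than $x_{a'}$.
\item If $\ell(a)\leq\ell(a')$, then $\ell(a')\in I(a,b)$, so $I(a,b)\subset I$. Hence $p$ divides $n(a,b)$, and the valuation of $x_a$ is at least that of $x_{a'}$.
\end{itemize}
So every term has larger valuation than the sum, which is absurd.

For the converse let $\Gamma=0$. Consider a cluster with greatest common divisor $1$ and with component $[t_-,t_+]$. Let $b^*$ be the last generator which appears in it, so that $\ell(b^*)+r=t_+$. By Proposition \ref{prop:hasse} it suffices to show that the type $\{b^*\}$ occurs over each $\ZZ_p$.

Call a non-zero $p$-adic vector $x$ {\it good} if $\ell(x)\leq t_+$ and $x$ spans a line fixed over $\ZZ_p$. The second condition says that each $x_a$ lies in the fractional ideal $N_a$ generated by the $(dx)_{b'}$ with $\ell(b')+r\geq\ell(a)$. The cluster contains a pair $(a_0,b_0)$ with $p\nmid n(a_0,b_0)$, and then $a_0$ is good. Choose a good $x$ whose pivot $b$ is as late as possible, and put $t=\ell(b)+r$. Then $t\geq\ell(b_0)+r\geq t_-$, and $\ell(x)\leq t$.

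Suppose that $b>b^*$. Some $a$ with $x_a\neq0$ has $n(a,b)\neq0$, and $\ell(a)\leq t_+\leq t$. So $(a,b)$ belongs to the cluster, contrary to the choice of $b^*$.

Suppose that $b<b^*$. Then the cluster contains a pair $(a_1,b_1)$ with $\ell(a_1)\leq t$ and $b_1>b$. If $t<t_+$, this holds because its finitely many intervals cover $[t_-,t_+]$. If $t=t_+$, take $b_1=b^*$. Now replace $x$ by $x+p^ja_1$ with $j$ large. For $\ell(a)\leq t$ the ideal $N_a$ is non-zero, so it is unchanged and still contains the coordinate at $a$. For $\ell(a)>t$ the coordinate stays zero. The new vector is therefore good, and its pivot is at least $b_1$. This contradicts the choice of $x$.

Hence $b=b^*$.
\end{proof}

\subsection{Examples}\label{sub:ex}

Any integer matrix, with levels which its non-zero entries lower strictly, occurs as $d_4$ for a function satisfying (S). To see this, attach trivial $3$-handles to $D^{10}$, attach $4$-handles according to the matrix, and give the critical points the prescribed values. Then take the double, placing the second half far above the first. The only other non-zero differential is $d_7$. It is the transpose of $d_4$ up to sign, with reflected levels, so $\kappa_7=\kappa_4$.

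\begin{ex}[Cancellation is not local]\label{ex:crt}
Fix $k\geq2$ and a small $\epsilon>0$. Let $da_j=m_jb_j$ for $0\leq j\leq k$, where
$$(m_0,\dots,m_k)=(2,6,\dots,6,3)~,\qquad \ell(b_j)=j~,\quad \ell(a_j)=j+\epsilon~.$$
Here $\delta=\epsilon$, and over every field $d_4$ has a bar of length $\epsilon$. For $r<1+\epsilon$ each cluster is a single incidence, and for $r=1+\epsilon$ the incidences of $d_4$ form one cluster. Hence $\rho(f)=1+\epsilon$, and the ratio $\rho(f)/\delta$ is as large as we please.

In particular, two critical points can be removed by a perturbation of oscillation about $1$. Yet in any slab of thickness less than $k$ the differential vanishes modulo $2$ or modulo $3$. By the Morse inequalities, no change inside such a slab reduces the number of critical points.
\end{ex}

\begin{ex}[Barcodes do not determine the core]
Give $a_1,a_2,b_1,b_2,b_3$ the levels $4,3,2,1,0$, and let
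$$da_1=b_1~,\qquad da_2=2b_1+mb_2+b_3\qquad(m=2\hbox{ or }4)~.$$
Over any field the barcode does not depend on $m$. Its finite bars in this degree are $[2,4)$, $[0,3)$ in characteristic $2$, and $[2,3)$, $[1,4)$ otherwise.

A map $h$ has shift $\leq3$ if and only if $h(b_3)\in\ZZ a_2$. The equation $hd=1$ reads
$$h(b_1)=a_1~,\qquad 2a_1+m\,h(b_2)+h(b_3)=a_2~.$$
It has a solution of shift $\leq3$ for $m=2$, and none for $m=4$. So $\kappa_4(3)=2$ in the first case and $\kappa_4(3)=1$ in the second.
\end{ex}

It is natural to hope that, under (S), one function $f'$ realizes the whole core. This is false.

\begin{ex}[The degrees must be treated separately]
Let $U=S^3\times D^7\subset S^{10}$ be standard. Embed $S^4$ in the interior of $U$ so as to represent the non-zero element of $\pi_4(S^3)$, and let $U'\cong S^4\times D^6$ be a tubular neighbourhood. The homology $H_*(U,U')$ is $\ZZ$ in degrees $3$ and $5$, and zero otherwise. By \cite{Sm}, the cobordism between $\partial U'$ and $\partial U$ has a Morse function with just two critical points.

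We obtain a function $f$ on $S^{10}$ which satisfies (S) and has $U'$ and $U$ among its sublevel sets. Its critical points are
$$\begin{array}{c|cccccc}
\hbox{index}&0&4&3&5&4&10\\ \hline
\hbox{value}&-1&0&1-\epsilon&1+\epsilon&2&3
\end{array}$$
Each of $d_4$ and $d_5$ has an entry $\pm1$ between levels which differ by $1+\epsilon$. So $C^{1+\epsilon}(f)$ has only two generators.

Suppose that $f'$ has two critical points and that $\|f-f'\|<2$. For small $\eta>0$ and a suitable $t$ we have
$$\{f\leq\eta\}~\subset~\{f'\leq t\}~\subset~\{f\leq2-\eta\}~.$$
The middle set is a disc, while the composite inclusion is equivalent to the essential map $S^4\to S^3$. This is a contradiction.
\end{ex}

\begin{rem}
(a) Suppose that $f$ is real-valued and satisfies (S), and that the least gap between its critical values separates two points with incidence number $\pm1$. Then $\rho(f)$ equals this gap. So the factor $1/2$ in \cite[Theorem 1.19]{CR} is optimal as a universal constant, as suggested there. Example \ref{ex:crt} shows that it can be far from optimal for a given function.\\
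(b) The inequality $\rho\geq\sigma$ cannot be improved by a constant factor in the Floer case either. Let $f:M\to\RR$ satisfy (S), with $M$ monotone symplectic and $\sigma(f)$ finite. For small $s>0$ the Floer complex of the hamiltonian $sf$ is a sum of shifted copies of its Morse complex \cite{Fl}, so $\sigma(sf)=s\,\sigma(f)$. Scaling the functions $f'$ of Theorem \ref{theo:main} (ii) by $s$ shows that $\rho(sf)/\sigma(sf)\to1$ as $s\to0$. We do not claim equality for every hamiltonian, nor a converse for forms with dense periods.\\
(c) Simple connectivity cannot be dropped from Theorem \ref{theo:main} (ii). On a homology sphere, repeated use of (ii) with large $r$ would produce a function with two critical points. This is impossible if the fundamental group is non-trivial.\\
(d) Cornea and Ranicki also allow coefficients in a group ring $\ZZ[\pi]$. The range $r<\delta$ of Remark \ref{rem:first} (a) is valid for these coefficients. Beyond it we have used that $\Lambda$ is a principal ideal domain, and we do not determine the radius of rigidity over $\ZZ[\pi]$.
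\end{rem}

\begin{thebibliography}{99}

\bibitem{AK} J. Ax and S. Kochen, {\it Diophantine problems over local fields II}, Amer. J. Math. {\bf 87} (1965), 631--648.

\bibitem{BX} S. Bai and G. Xu, {\it Integral Hamiltonian Floer theory: foundations}, arXiv:2606.15847.

\bibitem{Ba} S. Barannikov, {\it The framed Morse complex and its invariants}, Adv. Soviet Math. {\bf 21} (1994), 93--115.

\bibitem{BLW} U. Bauer, C. Lange and M. Wardetzky, {\it Optimal topological simplification of discrete functions on surfaces}, Discrete Comput. Geom. {\bf 47} (2012), 347--377.

\bibitem{CCGGO} F. Chazal, D. Cohen-Steiner, M. Glisse, L. Guibas and S. Oudot, {\it Proximity of persistence modules and their diagrams}, Proc. 25th Symposium on Computational Geometry (2009), 237--246.

\bibitem{CEH} D. Cohen-Steiner, H. Edelsbrunner and J. Harer, {\it Stability of persistence diagrams}, Discrete Comput. Geom. {\bf 37} (2007), 103--120.

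\bibitem{CR} O. Cornea and A. Ranicki, {\it Rigidity and gluing for Morse and Novikov complexes}, J. Eur. Math. Soc. {\bf 5} (2003), 343--394; arXiv:math/0107221.

\bibitem{EMP} H. Edelsbrunner, D. Morozov and V. Pascucci, {\it Persistence-sensitive simplification of functions on 2-manifolds}, Proc. 22nd Symposium on Computational Geometry (2006), 127--134.

\bibitem{Fa} M. Farber, {\it Exactness of the Novikov inequalities}, Funct. Anal. Appl. {\bf 19} (1985), 40--48.

\bibitem{Fl} A. Floer, {\it Symplectic fixed points and holomorphic spheres}, Comm. Math. Phys. {\bf 120} (1989), 575--611.

\bibitem{HS} H. Hofer and D. Salamon, {\it Floer homology and Novikov rings}, The Floer Memorial Volume, Birkh\"auser (1995), 483--524.

\bibitem{Mi} J. Milnor, {\it Lectures on the $h$-cobordism theorem}, Princeton University Press (1965).

\bibitem{Sc} M. Schwarz, {\it Morse homology}, Birkh\"auser (1993).

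\bibitem{Sm} S. Smale, {\it On the structure of manifolds}, Amer. J. Math. {\bf 84} (1962), 387--399.

\bibitem{UZ} M. Usher and J. Zhang, {\it Persistent homology and Floer--Novikov theory}, Geom. Topol. {\bf 20} (2016), 3333--3430.

\end{thebibliography}

\end{document}
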